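\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\sbd}{\mathrm{srbd}_{\Cc}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1:}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\title{Recursive Backdoors to Horn and 2CNF\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong recursive backdoor reduces a CNF formula to a tractable class by branching on variables and treating the resulting components separately. If a backdoor of depth $k$ is given, satisfiability can be decided with an overhead of $2^k$. If it is not given, the best known algorithm for the classes Horn, dual Horn and 2CNF has an overhead that is triple-exponential in $k$.

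We give a deterministic algorithm for each of these classes that, in time $2^{k^{O(1)}}\cdot|\varphi|^{O(1)}$, either decides whether $\varphi$ is satisfiable or correctly reports that $\varphi$ has no recursive backdoor of depth at most $k$. For 2CNF we also compute a backdoor of depth $k^{O(1)}$, where the previous bound was double-exponential. For Horn we show that computing the depth exactly is W[2]-hard. Our algorithm for Horn solves the formula without finding a backdoor.
\end{abstract}

\section{Introduction}

Propositional satisfiability (SAT) is NP-complete~\cite{cook}, and the exponential time hypothesis (ETH) rules out subexponential algorithms for it~\cite{ipz}. Yet solvers routinely handle very large instances from applications~\cite{gv}. Parameterized complexity approaches this gap by looking for a structural measure $k$ such that SAT can be solved in time $f(k)\cdot|\varphi|^{O(1)}$. How much such a result explains depends on how many formulas have small $k$, and also on how fast $f$ grows.

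Backdoors, introduced by Williams, Gomes and Selman~\cite{wgs}, are a main source of such measures. A strong backdoor to a tractable class $\Cc$ is a set of variables all of whose assignments move the formula into $\Cc$. For Horn and 2CNF, a backdoor of size $k$ can be found in time $2^{O(k)}\cdot|\varphi|^{O(1)}$~\cite{nrs}, so finding it costs about as much as using it. Later work replaced sets by decision trees~\cite{ss} and by DNFs~\cite{oss}, measured backdoors by their treewidth~\cite{grs}, and studied base classes of bounded treewidth~\cite{gs13,bmss,dggsw}. See~\cite{gs12} for a survey.

M\"ahlmann, Siebertz and Vigny~\cite{msv} introduced \emph{recursive backdoors}, which continue independently in the components that arise after each assignment. A recursive backdoor of depth $k$ can involve arbitrarily many variables, and it still decides satisfiability with an overhead of only $2^k$. For the base class of variable-free formulas, they solved SAT in time $2^{2^{O(k)}}\cdot|\varphi|$ without being given the backdoor, and they asked about Horn and 2CNF. Dreier, Ordyniak and Szeider~\cite{dos} answered with an approximation algorithm. If a backdoor of depth $k$ to Horn, dual Horn or 2CNF exists, their algorithm finds one of depth $2^{2^{O(k)}}$. This solves SAT in time
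\[
2^{2^{2^{O(k)}}}\cdot|\varphi|.
\]
To our knowledge these are still the best bounds, and the complexity of computing the depth exactly has remained open. So two exponentials separate the cost of solving a formula with a known backdoor from the cost of solving it with a hidden one.

In this paper we remove both exponentials. Our main result (Theorem~\ref{thm:main}) is an algorithm with running time
\[
2^{k^{O(1)}}\cdot|\varphi|^{O(1)}
\]
that decides satisfiability or correctly reports that the depth exceeds $k$. It works for Horn, dual Horn and 2CNF, with no restriction on clause width. In particular, SAT is solvable in polynomial time up to depth $(\log|\varphi|)^{\varepsilon}$ for a fixed $\varepsilon>0$. The earlier bound gives this only up to depth of order $\log\log\log|\varphi|$. The depth is at most the number of variables, so one exponential is necessary under ETH. Unlike the algorithms of~\cite{msv,dos}, ours is not linear in $|\varphi|$.

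We also obtain two results on finding backdoors. For 2CNF we compute a backdoor of depth $k^{O(1)}$ within the same time bound (Theorem~\ref{thm:krom}). For Horn, deciding whether the depth is at most $k$ is W[2]-hard (Theorem~\ref{thm:hard}).

The algorithms of~\cite{msv,dos} grow obstruction trees and assign variables in order to separate them from each other. Our approach is different. We use a binary search for the first variable of an optimal backdoor, and we let the branches of the algorithm overlap, as in backdoor DNFs~\cite{oss}. The standard tools we use are least models of Horn formulas~\cite{dg}, the sunflower lemma~\cite{er}, the rounding of linear programs by growing balls~\cite{lr,gvy}, and the extraction of scattered sets from graphs of bounded treedepth~\cite{no}.

\medskip
Sections~\ref{sec:prelim} and~\ref{sec:rb} fix the notation and collect basic facts. Section~\ref{sec:sketch} outlines the algorithm, and Section~\ref{sec:main} presents it in full. Section~\ref{sec:hard} contains the hardness proof. One routine proof and the calculation of the running time are in the appendix.

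\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Propositional Logic.}
All formulas are in CNF, and no clause contains a variable in both polarities. An \emph{assignment} $\tau$ maps a set $\var(\tau)$ of variables to $\{+,-\}$. The formula $\varphi[\tau]$ results from deleting the satisfied clauses and the falsified literals. We write $\varphi[x_\star]$ if only $x$ is assigned, with value $\star$. A clause keeps its identity when it loses literals, and an unassigned variable is kept when it loses all its occurrences. Neither convention affects satisfiability or depth. We identify each leaf of a decision tree with the assignment made on the way to it.

\topic{Graphs}
We identify a formula with its incidence graph $G$, which joins every clause to its variables, and write $|G|$ for the number of vertices and edges. Then $G[\tau]$ is an induced subgraph of $G$. A \emph{reduct} of $G$ is obtained by applying an assignment and then deleting any number of clauses and isolated variables. Components of $G$ are reducts of $G$, and so are reducts of reducts.

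\topic{Base Classes}
Throughout, $\Cc$ is Horn or 2CNF. Both classes are solvable in polynomial time~\cite{dg,apt}. Dual Horn reduces to Horn by flipping all polarities. We treat the two classes together as follows.
\begin{itemize}
\item For Horn, the \emph{heads} of a clause are its positively occurring variables. A clause is \emph{bad} if it has at least two heads.
\item For 2CNF, the \emph{heads} of a clause are all its variables. A clause is \emph{bad} if it has at least three heads.
\end{itemize}
A formula is \emph{bad} if it contains a bad clause, and \emph{good} otherwise. The good formulas are exactly the members of $\Cc$.

\topic{Weights}
A \emph{weighting} $\mu$ gives the variables nonnegative rational weights with sum at most $1$. We use the same $\mu$ for all reducts, without rescaling. A formula is \emph{$\gamma$-balanced} if each of its bad components has weight at most $\gamma$. This property is inherited by reducts. Our algorithms only use weightings that are uniform on a set of variables.

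\topic{Sunflowers}
Sets $S_1,\dots,S_p$ form a \emph{sunflower} with \emph{core} $S$ if $S_i\cap S_j=S$ for all $i\neq j$. Erd\H{o}s and Rado~\cite{er} proved that among more than $s!\,(p-1)^s$ distinct sets of size $s$ there are $p$ that form a sunflower. By padding with private elements, every sequence of $(k+1)!\,p^{k+1}$ sets of size at most $k$, with repetitions allowed, has $p$ members that form a sunflower.

\topic{Parameterized Complexity and Permissive Detection}
We use the terminology of~\cite{cygan}. Following Gaspers and Szeider~\cite{gs12}, the \emph{strict} detection problem for a backdoor measure asks whether the measure of $\varphi$ is at most $k$. An algorithm for the \emph{permissive} problem must either decide whether $\varphi$ is satisfiable or report that the measure exceeds $k$. Its answer has to be correct on every input.

\section{Recursive Backdoors}\label{sec:rb}

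\begin{definition}[Strong Recursive Backdoor Depth~\cite{msv}]
\[
\sbd(G)=
\begin{cases}
0 & \text{if $G$ is good,}\\
1+\min_{x\in\var(G)}\max_{\star\in\{+,-\}}\sbd(G[x_\star]) & \text{if $G$ is bad and connected,}\\
\max\{\sbd(K): K\text{ is a component of }G\} & \text{otherwise.}
\end{cases}
\]
\end{definition}

Unfolding this recursion, with any choice of variables, gives a tree called a \emph{strong recursive backdoor} (SRB). Its depth is the largest number of assignments on a branch. A \emph{root} of a bad connected formula is a variable that attains the minimum in the second line.

\begin{lemma}[Reducts and Roots]\label{lem:reduct}
\leavevmode
\begin{enumerate}
\item If $H$ is a reduct of $G$, then $\sbd(H)\le\sbd(G)$.
\item If $x$ is a root of $K$ and does not occur in the reduct $H$ of $K$, then $\sbd(H)<\sbd(K)$.
\item For every variable $x$, SRBs of depth at most $d$ for $G[x_+]$ and $G[x_-]$ can be combined into an SRB of depth at most $d+1$ for $G$.
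\end{enumerate}
\end{lemma}

The proof is a routine induction, given in Appendix~\ref{app:reduct}.

\begin{lemma}[Few Heads]\label{lem:heads}
If $\sbd(G)\le k$, then every clause of $G$ has at most $k+2$ heads.
\end{lemma}

\begin{proof}
A single clause is a reduct of $G$. On the branch that falsifies its literals, it loses at most one head per assignment and must end with at most two.
\end{proof}

\begin{lemma}[Balancing Trees Exist]\label{lem:tree}
If $\sbd(G)\le k$, then for every weighting there is a decision tree of depth at most $k$ such that $G[\tau]$ is $\frac12$-balanced for every leaf $\tau$.
\end{lemma}

\begin{proof}
At most one component has weight greater than $\frac12$. As long as such a component exists and is bad, query one of its roots. The next such component is contained in the previous one and has smaller depth.
\end{proof}

\section{Proof Sketch}\label{sec:sketch}

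Trying every variable as the root gives a running time of $|G|^{O(k)}$. We search for the root by halving instead. Let $Z$ be the set of remaining candidates. Suppose that we can branch so that every bad component in every branch contains at most three quarters of $Z$. We run the algorithm for depth $k-1$ on all these components. If all runs succeed, the formula is solved. If one fails, then by Lemma~\ref{lem:reduct} the root lies in that component, and $Z$ shrinks. So each of the $k$ levels needs only logarithmically many attempts.

It remains to find such a branching with $2^{k^{O(1)}}$ branches. Lemma~\ref{lem:tree} says that one exists, but not how to find it. What we can find, by linear programming, is a small \emph{blocker}. This is a set of variables that would balance the formula if all clauses with a head in the set disappeared. Assigning a blocker need not balance the formula, since a clause whose head is falsified survives and may still connect its other variables.

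The key fact is that many disjoint blockers do help. Among $2^{k^{O(1)}}$ of them we find $k^{O(1)}$ that balance the formula together, whatever values they receive. The reason is that the surviving connections can be rerouted so that each of them uses clauses of only a few of the chosen blockers. For Horn this needs a simplification step, in which the variables that cannot be influenced by a bad clause are set as in the least model. This step involves no branching, but it may assign many variables. It is one reason why we do not obtain a backdoor to Horn.

Disjoint blockers need not exist at first. We therefore keep a pool of variables that may be queried, and look for shallow decision trees over the pool with a blocker at every leaf. If we run out of trees with new blockers, then the blockers found so far contain a variable of the unknown tree of Lemma~\ref{lem:tree}. We add them to the pool and start over. This happens fewer than $2^k$ times, and the pool grows only additively. In the end we have many trees with disjoint blockers. Every assignment selects one leaf in each tree, and the sunflower lemma picks out leaves whose blockers can be combined.

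\section{Permissive Detection for Horn and 2CNF Is Single-Exponential}\label{sec:main}

Fix $k\ge1$ and let $r=k+2$. By Lemma~\ref{lem:heads} we may reject the input if some clause has more than $r$ heads. So all clauses in this section have at most $r$ heads. We use the following numbers, of which $u,g,q,t$ are polynomial in $k$, and $p,N$ are in $2^{k^{O(1)}}$:
\begin{align*}
u&=256\,r(r+3)k^2, & g&=ku^2, & q&=(2r+1)g+1,\\
t&=9q, & p&=\bigl(2(t+g)u\bigr)^{ku+1}, & N&=(k+1)!\,p^{k+1}.
\end{align*}

\subsection{Splitters}

\begin{definition}[Splitters and Split Forests]
A \emph{splitter of length $L$} is an algorithm that receives a bad connected formula $K$ and a weighting. It either correctly reports $\sbd(K)>k$, or returns a list of at most $L$ reducts of $K$, all of them $\frac34$-balanced.

A \emph{split forest} of $G$ is a rooted forest whose nodes are bad connected formulas. Its roots are the bad components of $G$. Every node $K$ carries a list that the splitter returned for $K$ and some weighting. The children of $K$ are the bad components of the members of this list. The \emph{height} is the largest number of nodes on a branch.
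\end{definition}

\begin{proposition}[Roots Can Be Found by Halving]\label{prop:halving}
Given a splitter of length $L$, we can compute a split forest of $G$ of height at most $k$, or conclude that $\sbd(G)>k$. This takes $(kL)^{O(k)}\cdot|G|^{O(1)}$ steps and calls of the splitter.
\end{proposition}

\begin{proof}
We describe a procedure $\textsc{Build}(K,j)$ that returns a split forest of height at most $j$ for a bad connected formula $K$, or fails. We run it with $j=k$ on every bad component of $G$. It is only ever applied to reducts of $G$, so if the splitter reports depth greater than $k$, we may stop.

For $j=0$ the procedure fails. For $j>0$ it sets $Z=\var(K)$ and repeats the following while $Z\neq\emptyset$.
\begin{enumerate}
\item Call the splitter on $K$ with the uniform weighting on $Z$.
\item Run $\textsc{Build}(K',j-1)$ for every bad component $K'$ of every member of the list.
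\item If all runs succeed, return the resulting tree. Otherwise pick a $K'$ whose run failed and replace $Z$ by $Z\cap\var(K')$.
\end{enumerate}
It fails when $Z$ becomes empty. We show by induction on $j$ that it does not fail if $\sbd(K)\le j$.

\step{Base Case} A bad formula has positive depth, so there is nothing to prove for $j=0$.

\step{Induction Step} Let $x$ be a root of $K$. A component $K'$ that does not contain $x$ has depth at most $j-1$ by Lemma~\ref{lem:reduct}, so its run does not fail. Hence $x$ is never removed from $Z$.

\step{Time Complexity} Each repetition shrinks $Z$ by a factor of at least $\frac43$, so there are $\lambda=O(\log|G|)$ repetitions. The components of one list have total size at most $L|K|$. So the formulas at recursion level $i$ have total size at most $(L\lambda)^i|G|$. Finally, $\lambda^k\le (2k)^{O(k)}|G|$.
\end{proof}

\subsection{Blockers}

\begin{definition}[Blockers]
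For a set $U$ of variables, $G\ominus U$ is obtained from $G$ by deleting $U$ and all clauses that have a head in $U$. We call $U$ a \emph{$\gamma$-blocker} of $G$ if $G\ominus U$ is $\gamma$-balanced.
\end{definition}

The clauses that remain in $G\ominus U$ keep all their heads. For Horn, $G\ominus U$ is the result of setting $U$ to $+$. For 2CNF, it is a reduct of $G[\tau]$ for every assignment $\tau$ of $U$. In both cases, if setting $U$ to $+$ makes $G$ $\gamma$-balanced, then $U$ is a $\gamma$-blocker.

\begin{proposition}[Blockers Are Easy to Compute]\label{prop:lp}
Given $G$, a weighting $\mu$ and a set $D$ of forbidden variables, we can in polynomial time either
\begin{enumerate}
\item return a $\frac23$-blocker of size at most $u$ that avoids $D$, or
\item conclude that no $\frac12$-blocker of size at most $k$ avoids $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider numbers $y_x\ge0$ for the variables $x$, with $y_x=0$ on $D$ and $\sum_xy_x\le k$. Give a variable $x$ the length $\ell(x)=y_x$, and a clause $c$ the length $\ell(c)=\sum_{x\text{ head of }c}y_x$. The length of a path is the sum of the lengths of all its vertices, and $\mathrm{dist}$ denotes the resulting distance. We require that
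\begin{equation}\label{eq:lp}
\sum_x\mu(x)\cdot\max\{0,\,1-\mathrm{dist}(b,x)\}\le\tfrac12\qquad\text{for every bad clause }b.
\end{equation}
This is a linear program. Use unknowns $\delta_{b,v}\le1$ with $\delta_{b,b}\le\ell(b)$, with $\delta_{b,w}\le\delta_{b,v}+\ell(w)$ for adjacent $v,w$, and with $\sum_x\mu(x)(1-\delta_{b,x})\le\frac12$.

Let $y$ be the indicator vector of a $\frac12$-blocker $U$. Then $\mathrm{dist}(b,x)<1$ holds only if $b$ and $x$ lie in the same component of $G\ominus U$, and this component is bad. So \eqref{eq:lp} holds. If the program is infeasible, we may therefore give the second answer.

Otherwise fix a solution $y$. By \eqref{eq:lp}, the variables at distance at most $\frac14$ from any one bad clause have total weight at most $\frac23$. Start with $U=\emptyset$. While $G\ominus U$ has a bad component $K$ of weight greater than $\frac23$, we perform the following round.

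\step{Cutting Off a Ball}
Pick a bad clause $b$ of $K$, and let $d(v)$ be the distance from $b$ to $v$ inside $K$. For $\theta\in[\frac18,\frac14]$ put
\[
B_\theta=\{v\in K: d(v)\le\theta\},\qquad
U_\theta=\{x\in\var(K): y_x>0,\ |d(x)-\theta|\le2ry_x\}.
\]
For a uniformly random $\theta$, a variable $x$ lies in $U_\theta$ with probability at most $32ry_x$. So some $\theta$ has $|U_\theta|\le32rk$. We find it by scanning the intervals and add $U_\theta$ to $U$. Note that $U_\theta$ avoids $D$.

Call a vertex $w$ \emph{crossing} if $d(w)-\ell(w)\le\theta<d(w)$. A crossing variable lies in $U_\theta$. A crossing clause $w$ has a head $h$ with $0<\ell(w)\le ry_h$. Then $|d(h)-d(w)|\le\ell(w)$ and $|d(w)-\theta|\le\ell(w)$, so $h\in U_\theta$. Thus the round deletes all crossing vertices.

Every vertex outside $B_\theta$ with a neighbor in $B_\theta$ is crossing. Hence every component of $K\ominus U_\theta$ lies inside $B_\theta$ or avoids it. Since $B_\theta$ has weight at most $\frac23$, the component of the next round is a subset of $K$ that avoids $B_\theta\cup U_\theta$.

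\step{Number of Rounds}
Let $m$ be the sum of $y_x$ over the variables in $B_\theta\cup U_\theta$. Some variable of $K$ lies outside $B_\theta$. Among the shortest paths from $b$ to it, take one with the fewest vertices. No variable is a head of three clauses on this path, since we could otherwise go from the first clause to the third through that variable.

Stop the path at its first vertex $w$ outside $B_\theta$. This vertex is crossing, and the stopped path has length greater than $\frac18$. The variables on it, and the heads of its clauses other than $w$, are in $B_\theta$ or are crossing. So the vertices before $w$ have total length at most $3m$. Moreover $\ell(w)\le rm$, and therefore $m\ge1/(8(r+3))$.

Different rounds use up disjoint parts of $\sum_xy_x\le k$. So there are at most $8(r+3)k$ rounds, and $|U|\le 8(r+3)k\cdot32rk=u$.
\end{proof}

A \emph{blocking forest} of $G$ is a split forest of height at most $k$ in which the list of each node $K$ has the single member $K\ominus U_K$, for some $U_K\subseteq\var(K)$ with $|U_K|\le u$.

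\begin{corollary}[Blocking Forests Are Easy to Compute]\label{cor:forest}
In time $(2k)^{O(k)}\cdot|G|^{O(1)}$ we can compute a blocking forest of $G$ or conclude that $\sbd(G)>k$.
\end{corollary}

\begin{proof}
If $\sbd(K)\le k$, then the branch of the tree of Lemma~\ref{lem:tree} that always answers $+$ gives a $\frac12$-blocker of size at most $k$. So Proposition~\ref{prop:lp} with $D=\emptyset$ is a splitter of length $1$. Apply Proposition~\ref{prop:halving}.
\end{proof}

\begin{lemma}[Blocking Forests Scatter]\label{lem:scatter}
Given a blocking forest of $G$ and sets $U_1,\dots,U_p$ of at most $u$ variables each, we can compute in polynomial time a set $Y$ of at most $g$ variables and a set $I$ of $t+g$ indices such that every bad component of $G\ominus Y$ meets $U_i$ for at most one $i\in I$.
\end{lemma}

\begin{proof}
Write $s=t+g$. We maintain a set $J$ of indices, initially $\{1,\dots,p\}$, and a set of \emph{opened} nodes of the forest, initially empty. Let $Y$ be the union of the sets $U_K$ of the opened nodes. The bad components of $G\ominus Y$ are the unopened nodes that are roots or have an opened parent. While one of them meets $U_i$ for at least $|J|/(2su)$ indices $i\in J$, we open it and keep only these indices.

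The set $J$ stays nonempty, and for $i\in J$ the set $U_i$ meets every opened node. A variable belongs to at most $k$ nodes. So at most $ku$ nodes are opened, which gives $|Y|\le g$. At the end, $|J|\ge p/(2su)^{ku}\ge2s$, and every $U_i$ with $i\in J$ shares a bad component with fewer than $|J|/(2s)$ others. Choose indices greedily. Each choice excludes at most $1+|J|/(2s)\le|J|/s$ indices, so we can make $s$ choices.
\end{proof}

\subsection{Combining Blockers}

We first describe the simplification step.

\begin{lemma}[Normal Form]\label{lem:nf}
In polynomial time we can compute a formula $\nf(G)=G[\lambda]$, for some assignment $\lambda$, with the following properties.
\begin{enumerate}
\item $\nf(G)$ is satisfiable if and only if $G$ is.
\item Every clause of $\nf(G)$ has the same heads as in $G$.
\item For 2CNF, $\nf(G)=G$. For Horn, every variable of $\nf(G)$ has a walk to a bad clause of $\nf(G)$ on which every clause has a head.
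\end{enumerate}
\end{lemma}

\begin{proof}
Only Horn needs an argument. Draw an arc from $x$ to $x'$ if some clause contains $x$ negatively and $x'$ positively. Let $R$ be the set of variables that cannot be reached along arcs from a head of a bad clause. A clause with a head in $R$ has exactly one head, and all its variables are in $R$. These clauses have a least model $\lambda_R$ on $R$, which unit propagation computes~\cite{dg}.

In all other clauses the variables of $R$ occur only negatively. So a model of $G$ remains a model if we lower its values on $R$ to $\lambda_R$. Thus $G[\lambda_R]$ satisfies the first property. It satisfies the second because every clause with a head in $R$ disappears. We repeat this step until $R=\emptyset$. Following the arcs backwards then gives the walks in the third property.
\end{proof}

The next proposition is the core of the algorithm. It allows each blocker to depend on a few additional assigned variables.

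\begin{proposition}[Disjoint Blockers Can Be Combined]\label{prop:combine}
Let $\rho$ be an assignment, and suppose that a blocking forest of $G[\rho]$ is given. For $1\le i\le p$, let $\sigma_i$ be an assignment extending $\rho$, and let $U_i$ be a $\frac23$-blocker of $G[\sigma_i]$ of size at most $u$. Suppose that the sets
\[
X_i=\bigl(\var(\sigma_i)\setminus\var(\rho)\bigr)\cup U_i
\]
are pairwise disjoint. Then we can compute in polynomial time a set $I$ of $t$ indices with the following property. If $\beta$ is an assignment of $\var(\rho)\cup\bigcup_{i\in I}X_i$ that extends $\sigma_i$ for all $i\in I$, then $\nf(G[\beta])$ is $\frac34$-balanced.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:scatter} to $G[\rho]$ and the sets $U_i$. This gives $Y$ and $t+g$ indices. At most $g$ of the sets $X_i$ meet $Y$, so we can keep a set $I$ of $t$ indices with $X_i\cap Y=\emptyset$. Let $\beta$ be as in the statement, and put
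\[
H=\nf(G[\beta]),\qquad F=G[\rho]\ominus Y.
\]
Both are induced subgraphs of $G[\rho]$.

Let $S$ be the set of vertices of $H$ that are not in $F$. It consists of variables from $Y$ and of clauses that have a head in $Y$. Since $\beta$ does not assign $Y$, the second part of Lemma~\ref{lem:nf} shows that such a head is still present in $H$. So every vertex of $S$ is a variable of $Y$ or is adjacent to one in $H$.

Say that a clause \emph{spoils} the index $i\in I$ if, as a clause of $G$, it has a head in $U_i$. A walk spoils the indices that its clauses spoil. For $i\in I$ the set $U_i$ avoids $\var(\rho)\cup Y$. So a clause of $F$ that spoils $i$ has a head from $U_i$ in $F$. This gives the following facts about the clauses of $H$.
\begin{enumerate}
\item[(a)] Every clause spoils at most $r$ indices, as the sets $U_i$ are disjoint.
\item[(b)] The clauses in one bad component of $F$ together spoil at most one index, by the choice of $Y$.
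\item[(c)] For Horn, a clause in a good component of $F$ has at most one head in $F$. So it spoils at most one index, and it spoils none if it has a head in $H$.
\item[(d)] For 2CNF, a clause in a good component of $F$ has at most two variables in $F$. So it spoils no index if it has two variables in $H$.
\end{enumerate}
Also, a clause that is bad in $H$ does not lie in a good component of $F$, since it has at least as many heads in $G[\rho]$ as in $H$.

\step{Anchors}
An \emph{anchor} of a vertex $v$ of $H$ is a variable $y\in Y$ that is joined to $v$ by a walk in $H$ spoiling at most $r$ indices. By (a), every vertex of $S$ has an anchor.

For Horn, every variable $v$ of $H$ that lies in a good component of $F$ has an anchor as well. Follow the walk that Lemma~\ref{lem:nf} provides for $v$. It ends in a bad clause of $H$, so it leaves the component. Its first vertex outside the component is in $S$, and by (c) the walk has spoiled nothing before that vertex. If this vertex is a clause, one more step reaches $Y$.

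We fix one anchor for every vertex that has one.

\step{Rerouting}
Let $C$ be a bad component of $H$, let $b$ be a bad clause of $C$, and let $x$ be a variable of $C$. We claim that some walk from $b$ to $x$ in $H$ spoils at most $q$ indices.

Take a path $P$ from $b$ to $x$ in $H$ and move along it. Whenever we reach a vertex with an anchor $y$, we make a detour through $y$ to the last vertex of $P$ with anchor $y$, and continue with the successor of that vertex. There are at most $g$ detours, and each spoils at most $2r$ indices.

The rest of the walk consists of at most $g+1$ subpaths of $P$ whose vertices have no anchor. Such a subpath avoids $S$, so it lies in a single component of $F$. We check that it spoils at most one index.

\step{Case 1} The component is bad. Then (b) applies.

\step{Case 2} The component is good and $\Cc$ is Horn. Then the subpath contains no variable. So it is a single clause, and (c) applies.

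\step{Case 3} The component is good and $\Cc$ is 2CNF. Then the subpath does not contain $b$. So all its clauses are inner vertices of $P$, and (d) applies.

\medskip
In total the walk spoils at most $2rg+g+1=q$ indices, as claimed.

\step{Averaging}
For $i\in I$, let $C_i$ be the component of $G[\sigma_i]\ominus U_i$ that contains $b$, and let $C_i=\emptyset$ if $b$ is deleted. The clause $b$ is bad in $C_i$ whenever it is present, so $\mu(C_i)\le\frac23$.

A walk in $H$ that does not spoil $i$ is also a walk in $G[\sigma_i]\ominus U_i$. Indeed, its variables are not assigned by $\beta$, and its clauses are not satisfied by $\sigma_i$ and have no head in $U_i$. By the claim, every variable of $C$ therefore belongs to $C_i$ for at least $t-q$ indices. Hence
\[
(t-q)\,\mu(C)\le\sum_{i\in I}\mu(C_i)\le\tfrac23\,t.
\]
With $t=9q$ this gives $\mu(C)\le\frac34$.
\end{proof}

\subsection{Algorithms}

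We now produce the blockers to which Proposition~\ref{prop:combine} is applied.

\begin{definition}[Drafts]
A \emph{draft over} a set $A$ of variables is a decision tree of depth at most $k$ that queries only variables of $A$, together with a $\frac23$-blocker of $G[\sigma]$ of size at most $u$ for every leaf $\sigma$. Its \emph{support} is the union of these blockers.
\end{definition}

\begin{proposition}[Many Drafts over a Small Pool]\label{prop:drafts}
Given $G$ and a weighting, in time $2^{k^{O(1)}}\cdot|G|^{O(1)}$ we can either
\begin{enumerate}
\item return a set $A$ with $|A|\le4^kNu$ and $N$ drafts over $A$ whose supports are pairwise disjoint and disjoint from $A$, or
\item conclude that $\sbd(G)>k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $A=\emptyset$ and run at most $2^k$ phases. A phase begins with $D=\emptyset$ and repeats the following search.

For every assignment $\sigma$ of at most $k$ variables of $A$, apply Proposition~\ref{prop:lp} to $G[\sigma]$ with forbidden set $A\cup D$. Call $\sigma$ \emph{accepted} if a blocker is returned. By dynamic programming over these assignments, look for a decision tree of depth at most $k$ over $A$ all of whose leaves are accepted. If there is one, record it as a draft and add its support to $D$.

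If a phase records $N$ drafts, we return them. Supports may be empty, and a draft with empty support may be recorded repeatedly. If the search fails earlier, we add $D$ to $A$, discard the drafts and begin the next phase. If all $2^k$ phases fail, we give the second answer. A support has at most $2^ku$ elements, so the bound on $|A|$ holds, and the bound on the running time follows.

Suppose that $\sbd(G)\le k$, and fix a tree $T$ as in Lemma~\ref{lem:tree}. Consider a search at a moment when $D$ contains no variable of $T$. Form a tree $T_A$ from $T$ by skipping every query of a variable outside $A$ and continuing with the answer $+$. For a leaf $\sigma$ of $T_A$, let $U$ be the set of variables skipped on the way to it. Extending $\sigma$ by setting $U$ to $+$ gives a leaf of $T$. So $U$ is a $\frac12$-blocker of $G[\sigma]$. It has size at most $k$ and avoids $A\cup D$. Hence all leaves of $T_A$ are accepted, and the search succeeds.

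So when a phase fails, $D$ contains a variable of $T$. Since $D$ is disjoint from $A$, this variable is new to $A$. The tree $T$ has fewer than $2^k$ variables, so fewer than $2^k$ phases fail.
\end{proof}

\begin{proposition}[A Splitter That Preserves Satisfiability]\label{prop:splitter}
There is a splitter of length $2^{k^{O(1)}}$ and running time $2^{k^{O(1)}}\cdot|K|^{O(1)}$ such that, whenever it returns a list, $K$ is satisfiable if and only if some member of the list is.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:drafts} to $K$. Let $A$ be the pool and $D$ the union of the supports. For every assignment $\rho$ of at most $k$ variables of $A$, compute a blocking forest of $K[\rho]$ by Corollary~\ref{cor:forest}. If any of these steps reports depth greater than $k$, then $\sbd(K)>k$, and we stop.

Otherwise we go through all assignments $\beta$ of at most $t(k+u)$ variables of $A\cup D$. We put $\nf(K[\beta])$ on the list if it is $\frac34$-balanced. As $|A\cup D|\le2^{k^{O(1)}}$, the length and the running time are as claimed. If a member of the list is satisfiable, then so is $K$.

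Conversely, let $\alpha$ be a model of $K$. In the $i$-th draft, $\alpha$ reaches a leaf $\sigma_i$ with a blocker $U_i$. By the choice of $N$, some $p$ of the sets $\var(\sigma_i)$ form a sunflower. Let $\rho$ be the restriction of $\alpha$ to its core. The blockers are pairwise disjoint and avoid $A$, and we have a blocking forest of $K[\rho]$. So Proposition~\ref{prop:combine} applies and gives a set $I$.

Let $\beta$ be the restriction of $\alpha$ to $\bigcup_{i\in I}(\var(\sigma_i)\cup U_i)$. It assigns at most $t(k+u)$ variables of $A\cup D$, and $\nf(K[\beta])$ is $\frac34$-balanced. So this formula is on the list, and it is satisfiable by Lemma~\ref{lem:nf}.
\end{proof}

The second half of this proof uses the blocking forests that were actually computed. It does not assume $\sbd(K)\le k$. This is why the algorithm is correct on all inputs.

\begin{theorem}\label{thm:main}
Let $\Cc$ be Horn, dual Horn or 2CNF. There is a deterministic algorithm that, given a formula $\varphi$ and an integer $k$, in time $2^{k^{O(1)}}\cdot|\varphi|^{O(1)}$ either
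\begin{enumerate}
\item decides whether $\varphi$ is satisfiable, or
\item concludes that $\sbd(\varphi)>k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:halving} with the splitter of Proposition~\ref{prop:splitter}. If we obtain a split forest, we evaluate it from the leaves upwards. A node is satisfiable if and only if some member of its list is. A formula is satisfiable if and only if all its components are. Good components are solved in polynomial time, and bad components are nodes of the forest.

\step{Time Complexity} See Appendix~\ref{app:time}.
\end{proof}

For 2CNF every variable of a clause is a head. This lets us replace the overlapping branches by a decision tree and obtain an actual backdoor.

\begin{theorem}\label{thm:krom}
There is an algorithm that, given $\varphi$ and $k$, in time $2^{k^{O(1)}}\cdot|\varphi|^{O(1)}$ either
\begin{enumerate}
\item returns an SRB of $\varphi$ to 2CNF of depth at most $k(k+tu)=k^{O(1)}$, or
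\item concludes that $\mathrm{srbd}_{\mathrm{2CNF}}(\varphi)>k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We give a splitter whose list consists of the formulas $K[\tau]$ for the leaves $\tau$ of a decision tree of depth at most $k+tu$. Proposition~\ref{prop:halving} and the third part of Lemma~\ref{lem:reduct} then prove the theorem.

For an assignment $\rho$, apply Proposition~\ref{prop:lp} to $K[\rho]$ up to $p$ times, always forbidding the blockers already found. Call $\rho$ \emph{rich} if all $p$ calls succeed. Otherwise let $D_\rho$ be the union of the blockers found. Then $|D_\rho|\le pu$, and $D_\rho$ meets every $\frac12$-blocker of $K[\rho]$ of size at most $k$.

We \emph{explore} the empty assignment. To explore an assignment $\rho$ that is not rich and has fewer than $k$ variables, we explore all its extensions by one variable of $D_\rho$. Let $A$ be the set of all variables of explored assignments, so that $|A|\le2^{k^{O(1)}}$. By dynamic programming, we look for a decision tree of depth at most $k$ over $A$ in which every leaf extends a rich explored assignment.

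Such a tree exists if $\sbd(K)\le k$. Take $T$ from Lemma~\ref{lem:tree} and skip the queries outside $A$, as in the proof of Proposition~\ref{prop:drafts}. A leaf $\sigma$ of the resulting tree is the restriction to $A$ of a leaf $\tau$ of $T$. Let $\rho$ be a maximal explored restriction of $\tau$. Then $\sigma$ extends $\rho$, and $\var(\tau)\setminus\var(\rho)$ is a $\frac12$-blocker of $K[\rho]$. If $\rho$ were not rich, this blocker would meet $D_\rho$. Then $\rho$ would have fewer than $k$ variables and would not be maximal. So $\rho$ is rich.

If no tree is found, we may thus report $\sbd(K)>k$. Otherwise consider a leaf and a rich $\rho$ that it extends. Compute a blocking forest of $K[\rho]$, again reporting $\sbd(K)>k$ if this fails. Apply Proposition~\ref{prop:combine} to the $p$ disjoint blockers, with $\sigma_i=\rho$ for all $i$. Below the leaf, query the unassigned variables of the $t$ selected blockers. Since $\nf$ is the identity for 2CNF, all resulting formulas are $\frac34$-balanced.
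\end{proof}

\section{Strict Detection for Horn Is W[2]-Hard}\label{sec:hard}

We now show that Theorem~\ref{thm:main} cannot be obtained by computing an optimal backdoor, unless $\mathrm{FPT}=\mathrm{W}[2]$.

\begin{theorem}\label{thm:hard}
Deciding whether $\mathrm{srbd}_{\mathrm{Horn}}(\varphi)\le k$ is W[2]-hard when parameterized by $k$, even if $\varphi$ has only two clauses that are not Horn.
\end{theorem}

\begin{proof}
We reduce from the W[2]-complete problem \textsc{Hitting Set}~\cite{cygan}. An instance consists of a family $\mathcal A$ of subsets of $\{z_1,\dots,z_n\}$ and a parameter $s$. It asks for a set of at most $s$ elements that meets every member of $\mathcal A$. Put
\[
c=s+1,\qquad M=s+c+2,\qquad k=s+c+M-1=2M-3.
\]
Besides $z_1,\dots,z_n$, we use variables $a_{i,j}$, $y_j$, $e_{\ell,m}$ and $w_i$. The two bad clauses are
\[
b_1=a_{1,0}\lor\dots\lor a_{M,0}\qquad\text{and}\qquad b_2=w_1\lor\dots\lor w_M.
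\]
For all $i\le M$, $j\le c$, $\ell\le c$ and $m\le n$, each index starting at $1$, and for all $X\in\mathcal A$, we add the Horn clauses
\begin{align}
&\neg a_{i,j-1}\lor\neg a_{i,j}\lor y_j, \tag{A}\\
&\neg a_{i,c}\lor\neg e_{\ell,0}, \tag{B}\\
&\neg e_{\ell,m-1}\lor\neg e_{\ell,m}\lor z_m, \tag{C}\\
&\neg e_{\ell,n}\lor\neg w_i, \tag{D}\\
&\neg y_j\lor\neg w_i\lor\textstyle\bigvee_{z\in X}\neg z. \tag{E}
\end{align}
So $b_1$ and $b_2$ are joined by $M$ paths on the variables $a_{i,j}$, followed by $c$ paths on the variables $e_{\ell,m}$. The clauses (E) are shortcuts.

\medskip\noindent$\Rightarrow$:
Let $Q$ be a hitting set of size at most $s$. We separate $b_1$ from $b_2$ with at most $s+c$ assignments. After that, $M-1$ further assignments suffice in each bad component. First assign $Q$.

\step{Case 1} All variables of $Q$ are false. Then all clauses (E) are satisfied. Assigning $e_{1,0},\dots,e_{c,0}$ separates $b_1$ from $b_2$.

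\step{Case 2} Some $z_m\in Q$ is true. Then the clauses (C) with index $m$ are satisfied. Assign $y_1,\dots,y_c$. If some $y_j$ is true, the clauses (A) with index $j$ are satisfied. As no variable $y_{j'}$ remains, this separates $b_1$ from $b_2$. If all $y_j$ are false, the clauses (E) are satisfied, and the formula falls apart at index $m$.

\medskip\noindent$\Leftarrow$:
Take an SRB of depth at most $k$. Follow the branch that sets all variables to false and stays in the component containing both $b_1$ and $b_2$. Making both clauses Horn on this branch would take $2(M-1)>k$ assignments. So at some point they become separated. Let $W$ be the set of variables assigned up to that point.

Continuing with false values in the component of $b_1$ takes at least $M-1-|W\cap\var(b_1)|$ further assignments. Hence $|W\setminus\var(b_1)|\le s+c$, and in the same way $|W\setminus\var(b_2)|\le s+c$. Since $s+c<M$, there is an $i$ such that $W$ contains none of $a_{i,0},\dots,a_{i,c}$, and there is an $i'$ with $w_{i'}\notin W$.

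A clause is deleted only if one of its negative variables is in $W$. For each $\ell$, the set $W$ must therefore contain some $e_{\ell,m}$, as otherwise the clauses (A) to (D) would still connect $b_1$ and $b_2$. So at most $s$ of the variables $y_j$ and $z_m$ are in $W$. In particular, some $y_j$ is unassigned, and it is connected to $b_1$ through the clauses (A) with index $i$. For every $X\in\mathcal A$, the clause (E) for $j$, $i'$ and $X$ would connect $y_j$ to $b_2$, so it has been deleted. Thus $W\cap\{z_1,\dots,z_n\}$ is a hitting set of size at most $s$.
\end{proof}

\section{Conclusion}

For Horn, dual Horn and 2CNF, a formula with a recursive backdoor of depth $k$ can be solved in time $2^{k^{O(1)}}\cdot|\varphi|^{O(1)}$, even if the backdoor is unknown. For 2CNF a backdoor of polynomial depth can be found in the same time. For Horn, finding an optimal backdoor is W[2]-hard.

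The polynomial in our exponent has high degree, and we have not tried to optimize it. We do not know whether a running time of $2^{O(k)}\cdot|\varphi|^{O(1)}$ is possible, or whether a single-exponential dependence on $k$ can be combined with a linear dependence on $|\varphi|$. Two questions on detection also remain. Is strict detection fixed-parameter tractable for 2CNF? And can the depth to Horn be approximated within a polynomial in fixed-parameter time?

\begin{thebibliography}{99}
\bibitem{apt} B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Inf. Process. Lett.}, 8(3), 1979.
\bibitem{bmss} O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam. Strong backdoor to forests is FPT: Tight linear-time FPT for essentially general SAT. arXiv:2611.12321, 2026.
\bibitem{cook} S.~A. Cook. The complexity of theorem-proving procedures. In \emph{STOC}, 1971.
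\bibitem{cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{dg} W.~F. Dowling and J.~H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. \emph{J. Logic Programming}, 1(3), 1984.
\bibitem{dggsw} J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and S.~Wietheger. Solving SAT via treewidth backdoors in linear time: Beyond sparsity. arXiv:2610.18540, 2026.
\bibitem{dos} J.~Dreier, S.~Ordyniak, and S.~Szeider. SAT backdoors: Depth beats size. In \emph{ESA}, 2022. arXiv:2202.08326.
\bibitem{er} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
\bibitem{gv} V.~Ganesh and M.~Y. Vardi. On the unreasonable effectiveness of SAT solvers. In \emph{Beyond the Worst-Case Analysis of Algorithms}. Cambridge University Press, 2020.
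\bibitem{grs} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Backdoor treewidth for SAT. In \emph{SAT}, 2017.
\bibitem{gvy} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2), 1996.
\bibitem{gs12} S.~Gaspers and S.~Szeider. Backdoors to satisfaction. In \emph{The Multivariate Algorithmic Revolution and Beyond}. Springer, 2012.
\bibitem{gs13} S.~Gaspers and S.~Szeider. Strong backdoors to bounded treewidth SAT. In \emph{FOCS}, 2013.
\bibitem{ipz} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.
\bibitem{lr} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46(6), 1999.
\bibitem{msv} N.~M\"ahlmann, S.~Siebertz, and A.~Vigny. Recursive backdoors for SAT. In \emph{MFCS}, 2021. arXiv:2102.04707.
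\bibitem{no} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\bibitem{nrs} N.~Nishimura, P.~Ragde, and S.~Szeider. Detecting backdoor sets with respect to Horn and binary clauses. In \emph{SAT}, 2004.
\bibitem{oss} S.~Ordyniak, A.~Schidler, and S.~Szeider. Backdoor DNFs. In \emph{IJCAI}, 2021.
\bibitem{ss} M.~Samer and S.~Szeider. Backdoor trees. In \emph{AAAI}, 2008.
\bibitem{wgs} R.~Williams, C.~P. Gomes, and B.~Selman. Backdoors to typical case complexity. In \emph{IJCAI}, 2003.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:reduct}}\label{app:reduct}

\begin{proof}
We prove the first two parts together, by induction on the number of variables.

\step{Base Case} A formula without variables is good, and so are its reducts.

\step{Induction Step} For the second part, let $H$ arise from $K[\tau]$ by deletions. If $\tau$ assigns $x$, put $\star=\tau(x)$. Otherwise choose $\star$ arbitrarily. As $x$ does not occur in $H$, the formula $H$ is a reduct of $K[x_\star]$, up to isolated variables. By induction, $\sbd(H)\le\sbd(K[x_\star])<\sbd(K)$.

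For the first part, let $K'$ be a bad component of $H$. It is a reduct of a bad component $K$ of $G$. Let $x$ be a root of $K$. If $x$ does not occur in $K'$, the second part applies. Otherwise $K'[x_\star]$ is a reduct of $K[x_\star]$ for both values of $\star$, and induction gives $\sbd(K')\le\sbd(K)$.

\medskip
For the third part, let $K$ be the component of $G$ that contains $x$. All other components of $G$ are components of $G[x_+]$, so we have SRBs for them. If $K$ is bad, we branch on $x$. The components of $K[x_\star]$ are components of $G[x_\star]$, so we have SRBs for these as well.
\end{proof}

\subsection{Time Complexity of Theorem~\ref{thm:main}}\label{app:time}

\begin{proof}
We have $u=O(k^4)$, $g=O(k^9)$ and $t=O(k^{10})$. Hence $\log p=O(k^6)$ and $\log N=O(k^7)$, and the set $A\cup D$ in Proposition~\ref{prop:splitter} has $2^{O(k^7)}$ elements.

There are $2^{O(k^8)}$ assignments of at most $k$ variables of $A$. Proposition~\ref{prop:drafts} goes through them at most $2^kN$ times and solves one linear program for each. The splitter computes one blocking forest for each. It then enumerates the assignments of at most $t(k+u)=O(k^{14})$ variables of $A\cup D$. So its length is $L=2^{O(k^{21})}$, and its running time is $2^{O(k^{21})}\cdot|K|^{O(1)}$.

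By Proposition~\ref{prop:halving}, the split forest is computed in time $2^{O(k^{22})}\cdot|\varphi|^{O(1)}$. Evaluating it takes time polynomial in its size. The exponent of $|\varphi|$ is an absolute constant.
\end{proof}

\end{document}
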